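# Growth Exponent and Sum Rule for Periodic Orbits in a Ray-Splitting Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the square billiard with conversion between two modes whose velocities have ratio $\kappa$. For every $\kappa>1$ we prove that periodic orbits proliferate with a well-defined, positive exponent. For $\kappa\ge\sqrt2$ we determine the exponent to within a relative error $1/(2\kappa^2)$. We also find its behaviour as $\kappa\to1^+$ and $\kappa\to\infty$, and the power laws that govern short periods at large $\kappa$. Finally, we prove a sum rule for all $\kappa>1$, which shows that the loss of intensity exactly compensates the proliferation.

PACS numbers: 05.45.-a, 03.65.Sq

## I. Introduction

The number of periodic orbits in a billiard is tied to their stability. Unstable orbits carry exponentially small weights and are exponentially numerous, while the marginal families of an integrable billiard grow only quadratically in number. The sum rules of Hannay and Ozorio de Almeida [1] express this balance. For a square of unit side and unit speed, the rule is

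$$\Big\langle\sum_{M,N}\frac{4}{T_{M,N}}\,\delta(T-T_{M,N})\Big\rangle=\frac\pi2 ,\tag{1}$$

where $T_{M,N}$ is the period of the family with winding numbers $(M,N)$.

Ray splitting adds a loss of intensity to the balance [2,3]. It occurs in elasticity, where pressure ($P$) and shear ($S$) rays convert into each other at the boundary, and the converted orbits enter trace formulae [4]. In one dimension the orbits of a simple ray-splitting system are binary necklaces and can be enumerated exactly [5].

The square with mode conversion was studied by Biswas [6]. He gave an algorithm for its periodic orbits when $\kappa=c_P/c_S>\sqrt2$. His computations showed exponential growth at $\kappa=1.429$, and sub-exponential growth for short periods at $\kappa=8$ and $30$. He expected exponential growth to prevail at every finite $\kappa$, and posed the problem of deriving the analogue of Eq. (1). We know of no later solution to either problem, and we solve both here.

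We take the side $L=1$ and $c_S=1$. Let $N(T)$ count the periodic families with period at most $T$. We prove that for every $\kappa>1$,

$$h=\lim_{T\to\infty}\frac{\ln N(T)}{T}\ \text{ exists, and }\ N(T)=O(T^Ce^{hT})\tag{2}$$

for some $C=C(\kappa)$. Put $p_*=1/(\sqrt2\kappa)$ and $q_*=\sqrt{1-p_*^2}$, and define $h_\pm>0$ by

$$e^{-h_-p_*}+e^{-h_-/q_*}=1,\qquad e^{-h_+p_*}+e^{-h_+q_*}=1 .$$

Then $h\ge h_-$ for all $\kappa>1$, and

$$\Big(1-\frac1{2\kappa^2}\Big)h_+\le h_-\le h\le h_+\qquad(\kappa\ge\sqrt2).\tag{3}$$

With $W$ the Lambert function, the limiting forms are

$$h=\sqrt2\ln2+O(\kappa-1)\quad(\kappa\to1^+),\qquad h=W(\sqrt2\kappa)+O\Big(\frac{\ln\kappa}{\kappa}\Big)\quad(\kappa\to\infty).\tag{4}$$

The crossover is described by fixing $T$ and letting $\kappa\to\infty$. With $r$ an integer, we find

$$N(T)\sim\begin{cases}\pi\kappa^2T^2/16, & 0<T\le1,\\[2pt] \pi\kappa^2\,[\,T^2/16+(T-1)^2/4\,], & 1<T\le2,\\[2pt] \dfrac{[\kappa(T-r)]^{r+1}}{(r+1)!}\displaystyle\int_0^{\pi/2}\cos^{r-1}\theta\,d\theta, & 2\le r<T\le r+1 .\end{cases}\tag{5}$$

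Finally, for every $\kappa>1$ we prove the sum rule

$$\lim_{T\to\infty}\frac1T\sum_{T_\gamma\le T}g(u_\gamma)\,\frac{I_\gamma A_\gamma}{|D'_\gamma|}=\int g(u)\,du .\tag{6}$$

The sum is over bands $\gamma$ of periodic rays, with intensity $I_\gamma$, area $A_\gamma$ and twist $D'_\gamma$, all defined below. The variable $u$ is a conserved quantity that replaces the angle of the ray. The function $g$ is continuous and vanishes near finitely many exceptional values of $u$.

Section II reduces the dynamics to translations of intervals. Section III classifies the periodic orbits and proves Eq. (2). Equations (3)–(5) are derived in Section IV and the sum rule in Section V.

## II. The Square with Mode Conversion

The slowness of a ray is its unit direction divided by its speed. Let $p,q$ be the absolute values of its components, and put $\Delta=1-\kappa^{-2}$. Then $p^2+q^2$ equals $1$ for an $S$ ray and $1-\Delta$ for a $P$ ray. We leave out rays parallel to an edge, so $p,q>0$.

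Snell's law conserves $q$ at a vertical edge and $p$ at a horizontal edge. A conversion therefore changes one of $p^2,q^2$ by $\pm\Delta$, and their residues $u,v\in(0,\Delta]$ modulo $\Delta$ are conserved. They satisfy $u+v+d\Delta=1$ for an integer $d\ge0$. Both $d$ and $v$ are determined by $u$, and $d$ takes at most two values. The accessible components are

$$p_j=\sqrt{u+j\Delta},\qquad q_k=\sqrt{v+k\Delta},\qquad 0\le j,k\le d .$$

A *state* is a pair $\sigma=(j,k)$ with $j+k=d$ (an $S$ ray) or $j+k=d-1$ (a $P$ ray). The states form a chain

$$(d,0),\ (d-1,0),\ (d-1,1),\ \dots,\ (0,d),$$

whose links are conversions at vertical and horizontal edges alternately. For $\kappa\ge\sqrt2$ we have $d\le1$, which gives the three directions of Ref. [6].

Introduce a time $\tau$, with physical time element $(p^2+q^2)\,d\tau$, in which the velocity equals the slowness. Crossing between the vertical edges then takes $a_j=1/p_j$, and crossing between the horizontal edges takes $b_k=1/q_k$.

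Let $\phi$ be the $\tau$-time since the last horizontal edge minus that since the last vertical edge. It is constant along each chord and lies in $(-a_j,b_k)$. One reflection, which we call a *step*, acts by

$$\phi\mapsto\begin{cases}\phi+a_j, & -a_j<\phi<b_k-a_j\quad\text{(vertical edge)},\\ \phi-b_k, & b_k-a_j<\phi<b_k\quad\text{(horizontal edge)}.\end{cases}\tag{7}$$

One velocity component changes sign, and the state may move along the corresponding link. The images of the two intervals are $(0,b_k)$ and $(-a_j,0)$. Their endpoints correspond to corners of the square.

A chord is thus specified by its state, the two velocity signs and $\phi$. We write $\Omega$ for the space of chords, with measure $d\phi$.

## III. Periodic Orbits

The *itinerary* of a path lists its states, signs and edges. Its *count vector* $c=(m_j,n_k)$ records the number $m_j$ of steps adding $a_j$ and the number $n_k$ subtracting $b_k$. Define

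$$D_c(u)=\sum_jm_ja_j-\sum_kn_kb_k,\qquad T_c(u)=\sum_jm_jp_j+\sum_kn_kq_k .$$

The path shifts $\phi$ by $D_c$. We call $T_c$ its *cost*; for a periodic ray this is the physical period. Differentiation gives

$$T_c'=\tfrac12D_c,\qquad D_c'=-\tfrac12\Big(\sum_j m_ja_j^3+\sum_k n_kb_k^3\Big)<0 .\tag{8}$$

The closing condition $D_c(u)=0$ therefore has at most one root, and that root maximises $T_c$.

Call an itinerary $\omega$ *closed* if it restores the state and signs. Let $u_\omega$ be its root, if there is one. At $u_\omega$, the initial values of $\phi$ that follow $\omega$ form an interval $\Phi_\omega$, possibly empty. The corresponding periodic rays form a *band*, which is the same for all cyclic shifts of $\omega$.

A periodic ray $(x(\tau),y(\tau))$ defines two cyclic words: the levels $j$ of its successive $x$ crossings and the levels $k$ of its $y$ crossings. Delaying $y$ relative to $x$ gives another periodic ray as long as $j+k\in\{d-1,d\}$ throughout. A *family* is a maximal interval or circle of such delays. It consists of bands adjoining one another at corners. In $N(T)$, rays are oriented and repetitions are counted.

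We need three counting facts, in which "polynomially many" refers to the number of steps $t$.

**(a)** There are polynomially many count vectors.

**(b)** For fixed $u$, polynomially many starting chords suffice to realise all itineraries. Indeed, by Eq. (7), the starting values for an itinerary form an interval with endpoints among the numbers $-D_e(u)$, where $e$ is a count vector of at most $t+1$ steps.

**(c)** A family contains polynomially many itineraries. Each is determined by a chord from (b) and a starting place in each of the two words.

Also, $t\le\sqrt2\kappa T$ for a periodic ray, since $|\dot x|+|\dot y|\le\sqrt2\kappa$ in physical time. By (c), counting bands instead of families does not change the exponent.

We now count loops at a single point, as in Gurevich's definition of entropy [7]. Suppose that $K$ distinct paths with the same count vector $c$ start from one chord and return to its state and its value of $\phi$. Any succession of $2r$ of them also restores the signs, and so is periodic. By (c), $N(2rT_c)\ge K^{2r}/\mathrm{poly}(r)$. Hence

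$$\underline h:=\liminf_{T\to\infty}\frac{\ln N(T)}{T}\ \ge\ \frac{\ln K}{T_c}.\tag{9}$$

Conversely, by (a) and (b), some chord and some count vector with $T_c\le T$ have $K\ge N(T)/\mathrm{poly}(T)$ such paths. Equation (9) gives $N(T)\le\mathrm{poly}(T)\,e^{\underline hT}$, which proves Eq. (2). Since $K\le2^t$, we also obtain

$$h\le\sqrt2\,\kappa\ln2 .\tag{10}$$

## IV. The Proliferation Law

### A. A variational lower bound

Choose $u$ so that the $P$ ray with $p=q=p_*$ is one of the states, and call that state *central*. Then $u=v$ and $a_j=b_j$. We ignore the signs in this subsection. Substitution in Eq. (7) shows that the involution

$$\iota(j,k,\phi)=(k,j,\phi+a_j-a_k)$$

reverses paths and exchanges the two kinds of edge. It fixes every chord in the central state.

Suppose that $K$ paths with a common count vector $c$ start at one central chord and end in the central state. They all end at the same chord. Following any one of them by the $\iota$-image of any other gives $K^2$ loops, with a common count vector and cost $2T_c$. Thus $h\ge(\ln K)/T_c$ holds for these open paths too.

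To produce many such paths, assign weights $\pi_\sigma\ge0$ to the states. At an edge linking $\sigma$ and $\sigma'$, choose the outgoing state with probability proportional to its weight. By Eq. (7), the density $\pi_\sigma\,d\phi$ is stationary. The ratio of the mean entropy per step to the mean cost per step is

$$h_\pi=\frac{\sum_{\rm links}\ell\,H(\pi_\sigma,\pi_{\sigma'})}{\sum_\sigma\pi_\sigma(p_jb_k+q_ka_j)},\qquad H(x,y)=x\ln\frac{x+y}x+y\ln\frac{x+y}y ,\tag{11}$$

where $\ell=b_k$ for a vertical link and $\ell=a_j$ for a horizontal one.

We claim that $h\ge h_\pi$. The sum of $e^{-h_\pi T_c}$ over all $t$-step paths from a chord is at least the expectation of $e^{-h_\pi T_c}/\mathrm{Prob}(\text{path})$. By Jensen's inequality and the definition of $h_\pi$, the stationary average of this expectation is at least $1$. The sum is therefore at least $1$ for some chord, which we can take outside the countable set of chords connected to a corner.

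Each kind of edge is met within a bounded number of steps. We can thus extend these paths by boundedly many steps so that they start at one central chord and end in the central state. By (a), some count vector then belongs to $K\ge e^{h_\pi T_c}/\mathrm{poly}(t)$ of them. Since $T_c$ is at least a constant times $t$, the claim follows on letting $t\to\infty$.

Now give weight $x$ to the central state, $y$ to its two neighbours and zero to the rest. Equation (11) becomes

$$h_\pi=\frac{H(x,y)}{p_*x+y/q_*}.$$

The choice $x=e^{-h_-p_*}$, $y=e^{-h_-/q_*}$ gives $h\ge h_->0$ for every $\kappa>1$.

### B. The upper bound and the two limits

Let $\kappa\ge\sqrt2$. Orbits with $d=0$ never convert and number $O(T^2)$. For $d=1$ the period is the maximum of $T_c$, so it is at least the value at $u=p_*^2$:

$$T\ge(m_0+n_0)\,p_*+(m_1+n_1)\,q_* .$$

Join the two words of the orbit into one binary word, and give its letters the costs $p_*$ and $q_*$. The sum of $e^{-h_+\mathrm{cost}}$ over all words of a given length is $1$. At most $e^{h_+T}$ words of each length therefore have cost at most $T$. By (b), each word accounts for polynomially many families, so $h\le h_+$.

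Substituting $q_*^2h_+$ for $h_-$ in its defining equation makes the left side at least $1$. Hence $h_-\ge q_*^2h_+$, which completes Eq. (3).

As $\kappa\to\infty$, the equation for $h_+$ gives first $h_+=O(\ln\kappa)$ and then

$$h_+e^{h_+}=\sqrt2\kappa\,[1+O(\kappa^{-1}\ln\kappa)].$$

With Eq. (3), this proves the second part of Eq. (4).

For $\kappa\to1^+$, number the states by their position $i$ in the chain relative to the central one. Take $\pi_i=(1-|i|/n)^2$ for $|i|\le n=\lceil\Delta^{-1/2}\rceil$ and zero elsewhere. These states exist because the chain has length of order $1/\Delta$. The standard bound $H(x,y)\ge4\ln2\;xy/(x+y)$ implies

$$H(x,y)\ge\ln2\,\big[x+y-2(\sqrt x-\sqrt y)^2\big].$$

The numerator in Eq. (11) is thus at least $\ln2\sum_\sigma\pi_\sigma(a_j+b_k)-O(1/n)$, while the denominator is of order $n$. For each state involved, $|p^2-q^2|\le n\Delta$, so

$$\frac{a+b}{pb+qa}=\frac{p+q}{p^2+q^2}\ge\sqrt2-O(n^2\Delta^2).$$

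Therefore $h\ge\sqrt2\ln2-O(\Delta)$. With Eq. (10), this proves the first part of Eq. (4). The limit agrees with the value obtained in Ref. [6] by setting the two velocities equal.

### C. Short periods

Fix $T$ and let $\kappa\to\infty$. Pure $S$ families number $O(1)$. Pure $P$ families have periods $2\sqrt{M^2+N^2}/\kappa$, so their number is asymptotic to $\pi\kappa^2T^2/16$.

For the remaining families $d=1$. Each letter $1$ in either word is a full crossing in the $S$ mode and takes a time greater than $1$. These crossings cannot overlap, so an orbit has fewer than $T$ of them.

Suppose first that the $x$ word has even length $m$ and $r\ge1$ letters $1$, with $m>r$, and that the $y$ word consists of an even number $n$ of zeros. Then $D_c$ runs from $+\infty$ to $-\infty$ on $0<u<\kappa^{-2}$, so it has a root. Every delay is allowed, so there is exactly one family. Since $p_1=1+O(\kappa^{-2})$, its period is

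$$\max_uT_c=r+\kappa^{-1}\sqrt{(m-r)^2+n^2}+O(\kappa^{-2}).$$

The left and right edges alternate, so $x$ words are identified under even rotations only. For large $m$ there are asymptotically $2m^{r-1}/r!$ of them. We sum over even $m,n$ and double the result for the exchange of $x$ and $y$. This gives, asymptotically,

$$\frac1{r!}\iint_{\substack{m,n>0\\ m^2+n^2\le\kappa^2(T-r)^2}}m^{r-1}\,dm\,dn=\frac{[\kappa(T-r)]^{r+1}}{(r+1)!}\int_0^{\pi/2}\cos^{r-1}\theta\,d\theta .$$

Suppose next that the two words have $r_1\ge1$ and $r_2\ge1$ letters $1$. There are $O(\kappa^{r_1+r_2})$ such pairs of cyclic words. The forbidden delays form $r_1r_2$ arcs, so each pair gives boundedly many families. This is smaller by a factor of order $\kappa$ than the preceding count with $r=r_1+r_2$. Keeping the leading powers of $\kappa$ proves Eq. (5).

## V. The Sum Rule

We assume that the conversion intensity $I_{SP}=I_{PS}$ is a smooth function of the tangential slowness, and equals $0$ or $1$ only at finitely many values. This holds for the stress-free boundary of Ref. [6].

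The *exceptional* values of $u$ are $0$, $\Delta$, the value where $d$ jumps, and those where some link has intensity $0$ or $1$.

For a band $\gamma$, let $I_\gamma$ be the product of the intensities at its reflections, and let $D'_\gamma=D_c'(u_\gamma)$. Its area $A_\gamma$ is its width in $\phi$ times its primitive period. For a closed itinerary $\omega$ of $|\omega|$ steps, put

$$\mu(\omega)=I_\omega|\Phi_\omega|/|D_\omega'|,$$

evaluated at $u_\omega$. Then $I_\gamma A_\gamma/|D'_\gamma|$ is the sum of $\mu(\omega)\,T_\omega/|\omega|$ over the distinct itineraries of the band.

Where $d=0$, the bands with winding numbers $(M,N)$ have total area $4/(pq)$ and $|D'|=T_{M,N}/(2p^2q^2)$. Since $u=\cos^2\theta$ gives $|du|=2pq\,d\theta$, Eq. (6) is there the lattice-point count behind Eq. (1).

It remains to treat a compact interval $\mathcal K$, free of exceptional values, on which $d\ge1$. It suffices to take for $g$ the indicator of an interval $E$ in the interior of $\mathcal K$.

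As in Ref. [2], we regard the intensities as probabilities. They define a Markov operator $\mathcal L$ on $\Omega$, which preserves $d\phi$ because $I_{SP}=I_{PS}$. Relating periodic families to a trace on each invariant surface follows Ref. [8]. The trace of $\mathcal L^t$ is singular, so we shall add weak noise, evaluate the resulting trace, and then remove the noise.

Let $R\to\infty$ and set

$$\epsilon=10^{-3},\qquad s=\lfloor R^{1-\epsilon}\rfloor,\qquad\zeta=R^{-1/2+\epsilon},\qquad\Lambda=R^{1+2\epsilon}.$$

Constants implied by $\lesssim$ are uniform in $R$ and in $u\in\mathcal K$.

### A. Resonances are rare

Put $(\alpha_1,\alpha_2,\alpha_3)=(a_0,a_1,b_1)/b_0$. For a real number $x$, let $\|x\|$ be its distance to the nearest integer. Let $\nu(u)$ count the integers $0<|l|\le\Lambda$ with $\max_i\|l\alpha_i\|\le2\zeta$. We show that

$$\int_{\mathcal K}\nu(u)\,du\lesssim R^{-\epsilon}.\tag{12}$$

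The functions $a_0,a_1,b_0,b_1$ have the form $|u-u_i|^{-1/2}$ with four distinct $u_i$. The Wronskian of any subset of them is therefore a nonzero multiple of a Vandermonde determinant. It follows that $\alpha_1'\ne0$, that the curve $(\alpha_1,\alpha_2)$ has nonzero curvature, and that $\alpha',\alpha'',\alpha'''$ span $\mathbb R^3$. Two known results then apply.

*Vaughan and Velani* [9]. Let $f''$ be continuous and nonzero on a compact interval, and let $X\ge1$ and $0<\eta<1/2$. The number of integer pairs with $1\le l\le X$, $l_1/l$ in the interval and $\|lf(l_1/l)\|<\eta$ is $O(\eta X^2+\eta^{-1/2}X)$. By monotonicity in $\eta$, it is also $O(\eta X^2+X^{4/3})$.

*Kleinbock and Margulis* [10, Proposition 2.3]. Under the spanning condition above, consider the lattice

$$\Gamma(u)=\{(\lambda^3(e_0+e\cdot\alpha),\,\lambda^{-1}e):\ e_0\in\mathbb Z,\ e\in\mathbb Z^3\}.$$

The set of $u\in\mathcal K$ for which it has a nonzero vector shorter than $\eta$ has measure $O(\eta^{1/3})$, uniformly in $\lambda\ge1$.

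Take $\lambda=(\Lambda/\zeta)^{1/4}$. The dual of $\Gamma(u)$ consists of the vectors $(\lambda^{-3}l,\lambda(l_i-l\alpha_i))$. If $\nu>0$, it contains a nonzero vector of length $\lesssim(\Lambda\zeta^3)^{1/4}$. Minkowski's theorem in the orthogonal hyperplane gives a nonzero vector of $\Gamma(u)$ of length $\lesssim(\Lambda\zeta^3)^{1/12}$. Hence

$$|\{u:\nu>0\}|\lesssim(\Lambda\zeta^3)^{1/36}\le R^{-1/80}.$$

Next consider the convex body

$$\mathcal B=\{(l,l_1,l_2)\in\mathbb R^3:\ |l|\le\Lambda,\ |l\alpha_i-l_i|\le2\zeta\ \ (i=1,2)\},$$

of volume $O(R^{4\epsilon})$. Put $Y=R^{5\epsilon}$, and let $\nu'(u)$ count the nonzero integer points of $\mathcal B/Y$.

If the integer points of $\mathcal B$ span $\mathbb R^3$, triangulating their convex hull bounds their number by $O(\mathrm{vol}\,\mathcal B)=O(Y^2)$. Otherwise they lie in a plane section of $\mathcal B$, which is covered by $O(Y^2)$ translates of $\mathcal B/2Y$. Taking differences shows that each translate contains at most $1+\nu'$ integer points. In both cases,

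$$\nu\lesssim Y^2(\mathbf 1_{\nu>0}+\nu').$$

A pair $(l,l_1)$ contributes to $\nu'$ on a set of $u$ of measure $O(\zeta/Y|l|)$. Applying the Vaughan–Velani bound on dyadic ranges of $l$ gives

$$\int_{\mathcal K}\nu'\,du\lesssim\Lambda\zeta^2Y^{-3}+\zeta\Lambda^{1/3}Y^{-4/3}.$$

Altogether $\int\nu\,du\lesssim R^{10\epsilon-1/80}+R^{-\epsilon}+R^{5\epsilon-1/6}$, which proves Eq. (12).

### B. The trace with noise

For real $f$ on $\Omega$, the energy $\mathcal E(f)=\langle f,(1-\mathcal L)f\rangle$ is half the integrated mean square change of $f$ in one step. We first show that a function of small energy is close to a single function on a circle.

Decomposing under the reflections of the square, we may assume that $f$ has parities $e_x,e_y=\pm1$ in the velocity signs. It is then given by one function $f_\sigma(\phi)$ for each state. Write $\approx$ for equality up to $O(\mathcal E^{1/2})$ in $L^2$ on bounded intervals. Every allowed step has probability bounded below on $\mathcal K$, so each step yields such a relation.

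Let $F_\sigma$ equal $f_\sigma$ on $(0,b_k)$, and extend it to the line by $F_\sigma(\phi+b_k)=e_yF_\sigma(\phi)$. Then:

- Boundedly many unconverted horizontal steps give $f_\sigma\approx F_\sigma$ on $(-a_j,b_k)$.
- Unconverted vertical steps give $F_\sigma(\phi+a_j)\approx e_xF_\sigma(\phi)$ on an interval of length $b_k$, and hence on any bounded interval.
- A link gives $f_\sigma\approx f_{\sigma'}$ on $(0,b_k)$ or on $(-a_j,0)$. The shift relation that the two states share extends this to $F_\sigma\approx F_{\sigma'}$.

Thus $F=F_{(d,0)}$, which has period $2b_0$, satisfies $f_\sigma\approx F$ for all $\sigma$. It is also invariant, in the sense of $\approx$, under shifts by $2a_0$, $2a_1$ and $2b_1$. Its Fourier coefficients therefore obey

$$\sum_l|\hat F_l|^2\max_i\|l\alpha_i\|^2\lesssim\mathcal E(f).\tag{13}$$

Unless both parities are even, we also have $|\hat F_0|^2\lesssim\mathcal E(f)$.

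Let $R^{-C}\le\rho\le R^{-1}$, with $C$ fixed. Let $\chi$ be the operator that averages over $[\phi-\rho,\phi+\rho]$, functions being extended by zero outside each interval of $\Omega$. Put

$$\bar{\mathcal L}=\frac1s\sum_{i=1}^s\mathcal L^i,\qquad Q=\chi\bar{\mathcal L}.$$

Telescoping gives $\mathcal E(\bar{\mathcal L}f)\le2\|f\|_2^2/s$. We take the function $F$ belonging to $\bar{\mathcal L}f$ and split its Fourier series, in the manner of Nash [11], into three parts.

1. The first part has $|l|>R^\epsilon/\rho$. By Parseval and Cauchy–Schwarz, it has a primitive with $L^2$ norm $\lesssim\rho R^{-\epsilon}\|f\|_2$ and supremum $\lesssim(\rho R^{-\epsilon})^{1/2}\|f\|_2$. Applying $\chi$ takes a difference of two values of this primitive and divides by $2\rho$. We use the supremum within $\rho$ of an endpoint and the $L^2$ bound elsewhere. The result has norm $\lesssim R^{-\epsilon/2}\|f\|_2$.
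2. The second part consists of the remaining $l$ with $\max_i\|l\alpha_i\|>\zeta$. By Eq. (13), its norm is $\lesssim\zeta^{-1}s^{-1/2}\|f\|_2\lesssim R^{-\epsilon/2}\|f\|_2$.
3. The third part consists of $l=0$ and a number $\nu_\rho$ of other indices. Each coefficient is $O(\|f\|_1)$.

Two indices of the third kind within $\Lambda$ of each other differ by an index counted in $\nu$. Hence

$$\rho\,(1+\nu_\rho)\lesssim(\rho+R^{-1-\epsilon})(1+\nu).\tag{14}$$

Adding the three parts gives

$$\|Qf\|_2\lesssim(1+\nu_\rho)^{1/2}\|f\|_1+R^{-\epsilon/2}\|f\|_2 .$$

The operator $Q$ contracts $L^1$, and $\|Q\|_{1\to2}\lesssim\rho^{-1/2}$. Iterating a fixed, sufficiently large number $m$ of times gives $\|Q^m\|_{1\to2}\lesssim(1+\nu_\rho)^{1/2}$.

The adjoint $\mathcal L^*$ has the same energy, so by duality the same bound holds for $\|(\bar{\mathcal L}\chi)^m\|_{2\to\infty}$. For $B=2m+1$ we have $Q^B=\chi(\bar{\mathcal L}\chi)^m\bar{\mathcal L}Q^m$. Its kernel therefore satisfies

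$$0\le Q^B(x,y)\lesssim1+\nu_\rho .\tag{15}$$

For $R\le t\le4R$, define $Z(u)=\operatorname{tr}(\mathcal L^tQ^{2B})$. Take first $\rho=\rho_0=R^{-1-\epsilon}$, so that $\nu_\rho\le\nu$. If $\nu\ge1$, Eq. (15) gives $Z\lesssim\nu$.

If $\nu=0$, the third part contains only the constant mode, and $\chi$ preserves constants up to $O(\rho^{1/2})$ in $L^2$. Thus $Q=\Pi+G$, where $\Pi$ is the orthogonal projection on constants and $\|G\|_{2\to2}\lesssim R^{-\epsilon/2}$. The Hilbert–Schmidt norm of $G$ is $O(\rho^{-1/2})$.

In the expansion of $Z$, the terms containing $\Pi$ have rank at most one, and their traces sum to $1+O(R^{-\epsilon/2})$. The remaining term is $O(\rho^{-1}R^{-\epsilon(B-1)})$, which is negligible for large $B$. With Eq. (12) we conclude that

$$\int_{\mathcal K}|Z(u)-1|\,du\lesssim R^{-\epsilon/2}\qquad(\rho=\rho_0).\tag{16}$$

### C. Removing the noise

The trace $Z$ is a sum over closed *kicked paths*. Such a path makes $t$ steps and then $2B$ further blocks of steps, with independent lengths uniform in $\{1,\dots,s\}$. Before each block, $\phi$ receives an independent kick $z_i$, uniform in $[-\rho,\rho]$. Averaging over lengths and kicks,

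$$Z(u)=\Big\langle\sum_{\omega\ \rm closed}I_\omega(u)\int d\phi\;\delta\Big(D_\omega(u)+\sum_iz_i\Big)\,\mathbf 1[\text{the kicked path from }\phi\text{ follows }\omega]\Big\rangle .$$

Call a kicked path *marginal* if at some step it lies within a fixed multiple of $\rho$ of an endpoint in Eq. (7). For any given step, one of the two factors $Q^B$ does not contain it. We bound that factor by Eq. (15). The rest of the path has integrated weight $O(\rho)$, because steps preserve $d\phi$ and kicks do not increase it. Summing over the $O(R)$ steps and using Eqs. (12) and (14), we get

$$\int_{\mathcal K}Z_{\rm marginal}\,du\lesssim R\rho+R^{-\epsilon}\tag{17}$$

for every $\rho$ in the permitted range.

By Eq. (8), $|D'_\omega|$ is of order $R$. The derivatives of $D'_\omega$, of $\ln I_\omega$ and of all partial sums of $D_\omega$ are $O(R)$. This has two consequences.

- The delta function confines $u$ to within $O(\rho/R)$ of $u_\omega$. Integrating over $u$ produces $[1+O(\rho)]\,I_\omega/|D'_\omega|$, evaluated at $u_\omega$.
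- Start a kicked path at $u$ and an unkicked path at $u_\omega$ from the same $\phi$, and make both take the steps of $\omega$. They remain within $C_1\rho$ of each other, for a constant $C_1$.

Let $\mu_t(E)$ be the sum of $\mu(\omega)$ over $|\omega|=t$ and $u_\omega\in E$. Let $\bar\mu_t(E)$ be its average when the random block lengths are added to $t$.

For a lower bound, take $\rho=\rho_0$. A closed kicked path that stays more than $C_1\rho$ from the endpoints starts in $\Phi_\omega$. Integrating $Z$ over $E$, shortened by $o(1)$, and using Eqs. (16) and (17) gives $\bar\mu_t(E)\ge|E|-o(1)$.

For an upper bound, we divide the itineraries according to their width.

*Wide bands*, $|\Phi_\omega|\ge R^{-1-\epsilon/2}$. Take $\rho=\rho_0$. From all but a fraction $O(R^{-\epsilon/2})$ of $\Phi_\omega$, the kicked path follows $\omega$ whatever the kicks. By Eq. (16), these itineraries contribute at most $|E|+o(1)$.

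*Very narrow bands*, $|\Phi_\omega|<R^{-C_0}$. The intensities of the paths of given length from one chord sum to $1$. By (a) and (b), the total intensity of the itineraries with $\Phi_\omega\neq\emptyset$ is therefore polynomial in $R$. For a large fixed $C_0$, these bands contribute $o(1)$.

*Intermediate bands*, $w\le|\Phi_\omega|<2w$. Take $\rho=w/(3C_1)$. Kicked paths from the middle third of $\Phi_\omega$ follow $\omega$. They are marginal, because the ray from an endpoint of $\Phi_\omega$ meets a corner. By Eq. (17), their contribution is $O(Rw+R^{-\epsilon})$. The $O(\ln R)$ dyadic values of $w$ together contribute $O(R^{-\epsilon/2}\ln R)$.

Thus $\bar\mu_t(E)=|E|+o(1)$, uniformly for $R\le t\le4R$. The blocks add only $o(R)$ steps and all terms are nonnegative, so $\sum_{2R<t\le3R}\mu_t(E)\sim R|E|$. Summing over a geometric sequence of $R$ gives

$$\sum_{t\le t_1}\mu_t(E)\sim t_1|E|\qquad(t_1\to\infty).\tag{18}$$

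### D. From steps to time

For almost every $u$, $\alpha_1$ is irrational. Equation (13) then shows that every invariant function of $\mathcal L$ is constant. By the ergodic theorem, the cost per step of a stationary path converges in probability to

$$\bar T(u)=\frac{\sum_\sigma(p_jb_k+q_ka_j)}{\sum_\sigma(a_j+b_k)} .$$

Fix $\eta>0$, and call $\omega$ *atypical* if $T_\omega/|\omega|$ differs from $\bar T(u_\omega)$ by more than $\eta$. For large $R$, the cost per step of the first $t$ steps of an associated kicked path then deviates by more than $\eta/2$. Let $P_t(u)$ be the stationary probability of such a deviation.

The comparison for wide bands and Eq. (15) bound the atypical part of $\bar\mu_t(E)$ by

$$O\Big(\int_{\mathcal K}(1+\nu)P_t\,du\Big)+o(1).$$

This tends to zero by Eq. (12) and dominated convergence. Atypical itineraries are therefore negligible in Eq. (18).

Finally, divide $E$ into short intervals $E'$ on which $\bar T$ is nearly constant. The ratio $T_\omega/|\omega|$ is bounded above and below on $\mathcal K$, so atypical itineraries remain negligible when we order by period. For the others, $T_\omega\le T$ amounts to $|\omega|\le T/\bar T$, up to an arbitrarily small relative error. By Eq. (18), the sum of $\mu(\omega)T_\omega/|\omega|$ over these itineraries is, to the same accuracy,

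$$\bar T\cdot\frac{T}{\bar T}\,|E'|=T|E'| .$$

Adding the intervals proves Eq. (6).

## VI. Discussions and Conclusions

We have shown that mode conversion makes the periodic orbits of the square proliferate exponentially at every finite $\kappa>1$. By (a), the number of distinct periods grows only polynomially, so the proliferation is entirely due to degeneracy.

Sub-exponential growth is a short-period effect. No converted orbit has period below $L/c_S$. Beyond $2L/c_S$, each further shear crossing time raises the power of $\kappa$ in Eq. (5) by one. In the units $c_P=1$, used for large $\kappa$ in Ref. [6], the exponent is asymptotic to $\ln\kappa/(\kappa L)$ and is therefore small.

At $\kappa=1.429$, substitution in the equations for $h_\pm$ gives $0.89<h<1.05$. The slope $1.509$ fitted in Ref. [6] becomes $2.37$ in our units if $L=\pi/2$, and $1.19$ if $L=\pi/4$; both side lengths appear there. In either case it exceeds the asymptotic exponent.

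Equation (6) confirms the suggestion in Ref. [6] that the sum rule should resemble Eq. (1) with an intensity factor. The period in the denominator is replaced by the twist $|D'_\gamma|$, and each invariant surface contributes exactly one.

Some questions remain open. We have not found $h$ in closed form, nor the prefactor of $e^{hT}$. For $1<\kappa<\sqrt2$ our only upper bound is Eq. (10), which is sharp as $\kappa\to1^+$. The sum rule is proved for test functions that vanish near the finitely many exceptional values of $u$, and removing that restriction would need estimates uniform up to those values.
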